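\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bt}{\widetilde{\mathcal{B}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Per}{\mathcal{S}}
\newcommand{\Geo}{\check{\mathcal{S}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Zg}{\mathcal{Z}}
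\newcommand{\Kc}{\check K}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title[Symplectic periods for $\GL_{2n}(\R)$]{Symplectic periods for $\GL_{2n}(\R)$ and the geometry of Langlands parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We study $\Sp_{2n}(\R)$-invariant linear forms on representations of $\GL_{2n}(\R)$, without assuming unitarity and at arbitrary infinitesimal character. We show that, under Soergel's Koszul duality, these forms are computed by microlocalizing intersection complexes on the space of Langlands parameters onto an explicit variety $Z$, stratified by the parameters $\psi$ of $\GL_n(\R)$. We deduce that a standard module is distinguished if and only if its parameter has the form $\psi\oplus\nu\psi$, and that its Langlands quotient is distinguished whenever $\psi$ labels an irreducible component of $Z$. We also obtain a sheaf-theoretic necessary and sufficient condition for the distinction of every irreducible representation.
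\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=\GL_{2n}(\R)$ and $H=\Sp_{2n}(\R)$. An admissible representation of $G$ is called \emph{$\Sp$-distinguished} if its smooth vectors carry a non-zero continuous $H$-invariant linear form. The irreducible ones are the irreducible subrepresentations of $C^\infty(G/H)$. They include the real components of all automorphic representations with a non-zero symplectic period.

The distinguished part of the unitary dual is known \cite{GOSS,AOS}. Over a $p$-adic field, Mitra, Offen and Sayag \cite{MOS} took up the problem for the whole admissible dual. One of the routes they describe has two steps: find the distinguished standard modules, and decide when an invariant form on a standard module survives on its Langlands quotient. Under a combinatorial hypothesis, they show that a distinguished standard module is \emph{of Speh type}. They complete both steps for ladder representations, where the kernel of the Langlands projection is known explicitly.

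Here we treat both steps over $\R$. In general the kernel is governed by Kazhdan--Lusztig--Vogan polynomials, and we make no attempt to describe it. Instead we compute the invariant forms on all representations at once, on the Langlands dual side.

\subsection{Main Results}

A \emph{parameter} is a finite dimensional semisimple representation $\phi$ of the Weil group of $\R$. Let $\lambda(\phi)$ be its standard module and $L(\phi)$ the Langlands quotient. Let $\nu=|\det|$ and put
\[
\hat\psi=\psi\oplus\nu\psi .
\]
Following \cite{MOS}, parameters of the form $\hat\psi$ are said to be \emph{of Speh type}.

\begin{theorem}\label{A}
{\bf $\Sp$-distinguished standard modules} (See \S\ref{ss:std}): The module $\lambda(\phi)$ is $\Sp$-distinguished if and only if $\phi$ is of Speh type. In particular, every irreducible $\Sp$-distinguished representation has a parameter of Speh type.
\end{theorem}

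The \emph{exponents} of a parameter are the entries of its infinitesimal character. The second step reduces to \emph{integral} parameters, those whose exponents are integers (\S\ref{ss:red}). An integral parameter is a sum of characters $\chi_c^+(x)=x^c$, $\chi_c^-(x)=x^c\operatorname{sgn}(x)$ and of irreducible two dimensional parameters $D(c,c')$ with exponents $c>c'$. We call $\pm$ the \emph{sign} of $\chi_c^\pm$.

Fix non-negative integers $w=(w_i)_{i\in\Z}$ with sum $n$. Let $\Fl$ be the variety of increasing filtrations $W_\bullet$ of $W=\C^n$ with $\dim W_i/W_{i-1}=w_i$. For $0\le p\le n$ let $\theta=\diag(I_p,-I_{n-p})$ and $K_p=\GL_p(\C)\times\GL_{n-p}(\C)$. The parameters $\psi$ having each $i$ as an exponent $w_i$ times correspond to the pairs consisting of $p$ and a $K_p$-orbit $Q_\psi\subseteq\Fl$ (\S\ref{ss:orb}). Define
\[
Z_p=\{(W_\bullet,a)\in\Fl\times\End(W):\ a\theta=\theta a,\ \ aW_i\subseteq W_{i-2}\text{ for all }i\},\qquad Z=\bigsqcup_{p=0}^nZ_p .
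\]
The part $Z_\psi$ of $Z$ lying over $Q_\psi$ is a vector bundle. Let $d(\psi)=\dim Z_\psi$.

\begin{theorem}\label{B}
{\bf Components give distinguished representations} (See \S\ref{ss:comp}): If the closure of $Z_\psi$ is an irreducible component of $Z$, then $L(\hat\psi)$ is $\Sp$-distinguished.
\end{theorem}

The hypothesis involves no Kazhdan--Lusztig data. Corollary \ref{cor:ex} verifies it for several families and gives a rank test that implies it.

Both theorems come from a duality statement. Let $\B$ be the flag variety that classifies parameters with the exponents of $\hat\psi$. It carries an action of $\Kc=\GL_n(\C)\times\GL_n(\C)$. Let $\IC_\phi$ be the intersection complex of the orbit of $\phi$, and set
\[
\LL=\bigoplus_\phi\IC_\phi,\qquad A=\Ext^*_{\Kc}(\LL,\LL).
\]
By a theorem of Bezrukavnikov and Vilonen, a representation $M$ in the corresponding block that admits an infinitesimal character gives a right $A$-module $M^\flat$ (\S\ref{ss:KD}). In \S\ref{ss:G} we define, by microlocalization, an exact functor $\G$ from $\Kc$-equivariant perverse sheaves on $\B$ to equivariant perverse sheaves on $Z$. Let
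\[
\Geo(F)=\bigoplus_pH^*_{K_p}(Z_p,\G F),\qquad \Geo=\Geo(\LL).
\]
The sheaf $\G\IC_{\hat\psi}$ is constant of rank one on $Z_\psi$. Its unit section there extends to a class $s_\psi\in\Geo(\IC_{\hat\psi})$ of degree $-d(\psi)$, supported over $\overline{Q_\psi}$. We fix such classes.

\begin{theorem}\label{C}
\begin{enumerate}
\item {\bf The period on the dual side} (See Theorem \ref{thm:cmp}): For $M$ as above, $\Hom_H(M,\C)$ is dual to $M^\flat\otimes_A\Geo$.
\item {\bf A criterion for all irreducible representations} (See \S\ref{ss:crit}): $L(\hat\psi)$ is $\Sp$-distinguished if and only if $\alpha(s_{\psi'})$ vanishes on $Z_\psi$ for every $\psi'$ with $Q_\psi\subseteq\overline{Q_{\psi'}}$ and $j=d(\psi')-d(\psi)>0$, and every morphism $\alpha:\IC_{\hat\psi'}\to\IC_{\hat\psi}[j]$.
\end{enumerate}
\end{theorem}

Here orbits are compared only when they belong to the same $p$. Theorems \ref{A} and \ref{C} together characterize the distinguished admissible dual, but not in combinatorial terms. We do not know whether the converse of Theorem \ref{B} holds, except for $n\le2$, where it does.

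\subsection{Proofs and Methods}

Taking $H$-coinvariants of projective Harish-Chandra modules gives a module $\Per$ whose simple quotients are the distinguished irreducible representations. By a theorem of Kostant, $\Per$ is free over a ring of power series in $n$ variables. Its generic fibre is a sum of $2^n$ degenerate principal series. We prove the same two facts for $\Geo$, the first by expressing $\Geo$ as cohomology with supports in a real half of a Shalika orbit.

It then suffices to compare two lattices in codimension one, where the question concerns $\GL_4(\R)$. One must also know that the $2^n$ generic summands are glued in the same way on both sides. For this we use an identity between translation functors, coming from the self-duality of the standard representation of $H$, and an estimate on singular supports.

Theorem \ref{B} then follows from perversity. At a general point of a component, the stalk of $\G\LL$ lies in a single degree and is therefore a semisimple $A$-module.

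\subsection{Related Works}

Multiplicity one for $(G,H)$ is proved in \cite{AS}. Invariant forms on real Speh representations are constructed locally in \cite{GSS}. A necessary condition in terms of annihilator varieties is given in \cite{GS}. For recent work on the $p$-adic hypothesis of \cite{MOS} see \cite{Sha}.

Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} pair the symplectic period with the Shalika model of the dual group. Theorem \ref{C}(1) is an archimedean instance of their duality, in the framework proposed by Soergel \cite{So}. Relative Langlands duality and Koszul duality are also related in \cite{BFT}. The closest result we know is due to Shtotland \cite{Sht}. He describes the Iwahori-fixed functions on the $p$-adic space $\GL_{2n}/\Sp_{2n}$ by $K$-theory on the Shalika side, and derives a criterion for Iwahori-spherical representations that has the same form as Theorem \ref{C}(2).

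Comparison of deformed categories in codimension one goes back to Soergel and to \cite{AJS}. That the most continuous spectrum determines the compactly supported functions on a real symmetric space is due to van den Ban and Schlichtkrull \cite{BS}. Proposition \ref{prop:free} is an algebraic counterpart.

\subsection{Structure of the Paper}

In \S\ref{s:not} we fix notation, reduce to integral parameters and recall Koszul duality. We study $\Per$ in \S\ref{s:per} and $\Geo$ in \S\ref{s:geo}, and identify them in \S\ref{s:cmp}. The results on distinction are deduced in \S\ref{s:dist}.

\section{Notation and preliminaries}\label{s:not}

\subsection{Generalities}

Put $N=2n$ and $K=\mathrm O(N)$. Gothic letters $\mathfrak g,\mathfrak h,\mathfrak k$ denote complexified Lie algebras, and $\Zg$ is the centre of $U(\mathfrak g)$. A \emph{representation} is a Harish-Chandra module of finite length, and $\times$ is normalized parabolic induction. For a $\mathfrak g$-module $M$ let $M_H=M/\mathfrak hM$. If $M$ is a representation, the dual of $M_H$ is the space of continuous $H$-invariant forms on its smooth globalization \cite{BD}.

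For a finite dimensional representation $\tau$ of $K$ let $P_\tau=U(\mathfrak g)\otimes_{U(\mathfrak k)}\tau$. If $\hat\Zg$ is the completion of $\Zg$ at an infinitesimal character, a \emph{projective} is a direct summand of some $P_\tau\otimes_\Zg\hat\Zg$. We write $P_\phi$ for the projective cover of $L(\phi)$.

\subsection{Reduction to integral parameters}\label{ss:red}

Call two representations, or two parameters, \emph{disjoint} if no exponent of one is congruent modulo $\Z$ to an exponent of the other. For disjoint parameters, $L(\phi_1)\times L(\phi_2)=L(\phi_1\oplus\phi_2)$ and $\lambda(\phi_1)\times\lambda(\phi_2)=\lambda(\phi_1\oplus\phi_2)$ \cite{SV}.

\begin{lemma}\label{lem:her}
\begin{enumerate}
\item A product of irreducible $\Sp$-distinguished representations is $\Sp$-distinguished.
\item If $\pi_1,\pi_2$ are disjoint and $\pi_1\times\pi_2$ is $\Sp$-distinguished, then so are $\pi_1$ and $\pi_2$.
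\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the consequence of the theorem of Carmona and Delorme used in \cite{GOSS}.

For (2), the orbits of the inducing parabolic subgroup on $G/H$ are indexed by the dimension $r$ of the radical of the symplectic form on a subspace. By Bruhat's theory (see \cite{CS}), for some orbit there is a non-zero form on $\pi_1\otimes\pi_2\otimes E$ that is equivariant under the stabilizer for the usual modulus character. Here $E$ is an irreducible subquotient of a symmetric power of the conormal space, so it is algebraic. If $r=0$ the orbit is open, $E$ is trivial and the stabilizer is a product of two symplectic groups, as required.

Suppose $r>0$. We use the description of stabilizers and modulus characters in \cite[\S\S3--4]{MOS}, which is also valid over $\R$. The form factors through nilpotent coinvariants of $\pi_1$ and of $\pi_2$, each with a Levi factor $\GL_r$. In the normalized convention it transforms by $\nu$ under $\{(g,{}^tg^{-1}):g\in\GL_r(\R)\}$. By the Casselman--Osborne lemma, the exponents of $\mathfrak{gl}_r$ on the two spaces of coinvariants are among those of $\pi_1$ and of $\pi_2$ respectively. Tensoring with $E$ or $\nu$ changes exponents by integers. This contradicts disjointness.
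\end{proof}

Every parameter is a sum of pairwise disjoint parameters $\nu^s\phi$ with $\phi$ integral. It is of Speh type if and only if all these summands are. Twisting by $\nu^s$ does not affect distinction. So it is enough to study integral parameters.

\subsection{Parameters as orbits}\label{ss:orb}

\subsubsection{}
We recall the parameter space of \cite{ABV} for general linear groups. To $\chi_c^\pm$ attach a line on which $\theta=\pm1$, filtered with its jump at $c$. To $D(c,c')$ attach a plane on which $\theta=\diag(1,-1)$, filtered with jumps at $c'$ and $c$ by a line that is not $\theta$-stable. Taking direct sums identifies integral parameters with isomorphism classes of filtered spaces with an involution. This defines $Q_\psi$.

A linear map is \emph{even} or \emph{odd} if it commutes or anticommutes with $\theta$. Given $W_\bullet$, let $\End^+_k$ (resp.\ $\End^-_k$) be the space of even (resp.\ odd) endomorphisms taking $W_i$ into $W_{i-k}$ for all $i$. Then
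\begin{equation}\label{eq:d}
d(\psi)=\dim K_p-\dim\End_0^++\dim\End_2^+ .
\end{equation}
The conormal space of $Q_\psi$ at $W_\bullet$ is $\End_1^-$. The stabilizer of $W_\bullet$ is the unit group of $\End_0^+$, and so is connected. The orbit is closed if $\psi$ is a sum of characters.

For an irreducible parameter $\delta$ let $h(\delta)$ be the real part of the average of its exponents.

\begin{lemma}\label{lem:wt}
Let $\delta,\delta'$ be irreducible and integral. If a non-zero even or odd map between their spaces lowers the filtration by $k\ge0$, then $h(\delta')\le h(\delta)-k$. If the map is even and $h(\delta')=h(\delta)$, then $\delta=\delta'$ and the map is a scalar.
\end{lemma}

\begin{proof}
In the plane of $D(c,c')$, a $\theta$-stable line has its jump at $c$, and the quotient by it has its jump at $c'$. So for a map of rank one, every exponent of $\delta'$ is at least $k$ below every exponent of $\delta$. For a map of rank two, this holds for the two larger exponents and for the two smaller ones. Finally, an even endomorphism of the plane preserving a non-stable line is a scalar.
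\end{proof}

\subsubsection{}
Fix $w$, and list its exponents as $c_1,\dots,c_n$. Let $V=W'\oplus W''$ be the sum of two copies of $W$, with the involution $\theta_V=\theta\oplus(-\theta)$. Its signature is $(n,n)$ for every $p$. We identify these spaces and write $\Kc$ for the centralizer of $\theta_V$.

Let $\B$ be the variety of filtrations of $V$ of type $v_i=w_i+w_{i-1}$, and let $O_\phi\subseteq\B$ be the $\Kc$-orbit of $\phi$. The \emph{block} is the category of representations all of whose constituents are such $L(\phi)$. If $L(\phi')$ is a constituent of $\lambda(\phi)$, then $O_\phi\subseteq\overline{O_{\phi'}}$ \cite{ABV}. We embed
\[
Y=\Fl\times\Fl\subseteq\B,\qquad V_i=W'_i\oplus W''_{i-1}.
\]
Since $\nu\chi_c^\pm=\chi_{c+1}^\mp$, the diagonal copy of $Q_\psi$ lies in $O_{\hat\psi}$. The map $\psi\mapsto\hat\psi$ is injective and preserves closure relations.

\subsection{Koszul duality}\label{ss:KD}

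\subsubsection{}
Let $\Bt$ be the complete flag variety of $V$. Its $\Kc$-orbits $o$ label the irreducible representations in the block of a character of $G$, with exponents $1,\dots,N$. The corresponding completion of $\Zg$ is $\hat S=\C[[y_1,\dots,y_N]]$. For a simple reflection $s$ let $\Theta_s=\pi_s^*\pi_{s*}$, where $\pi_s$ is the corresponding $\mathbb P^1$-fibration of $\Bt$.

\begin{theorem}[Bezrukavnikov--Vilonen \cite{BV}; see also {\cite[\S11]{IY}}]\label{thm:BV}
The algebra $\End(\bigoplus_oP_o)$ is isomorphic to the completion of $\Ext^*_{\Kc}(\bigoplus_o\IC_o,\bigoplus_o\IC_o)$, with $P_o$ matching $\IC_o$. The $y_k$ match the Chern classes of the tautological line bundles, and the wall-crossing functors match the $\Theta_s$.
\end{theorem}

We have applied \cite{BV} to $\mathrm{PGL}_N(\R)$ and adjoined one central variable on each side. The two compatibilities are part of the construction there: both categories are realized inside the modules over $H^*_{\Kc}(\Bt)$, where both kinds of functors become Soergel functors.

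\subsubsection{}\label{sss:sing}
Let $\pi:\Bt\to\B$ be the projection. The completion of $\Zg$ at the exponents $v$ is $\hat\Zg=\hat S^{S_v}$, where $S_v=\prod_iS_{v_i}$. Let $T$ be translation from the regular exponents to $v$, and $T^*$ its adjoint. Then $T^*P_\phi=P_o$, where $o$ is the open orbit in $\pi^{-1}O_\phi$ \cite[Chapters 8, 16]{ABV}, and $TT^*$ is extension of scalars from $\hat\Zg$ to $\hat S$ \cite{BGi}. Hence, for $\bP=\bigoplus_\phi P_\phi$,
\[
\End(T^*\bP)=\End(\bP)\otimes_{\hat\Zg}\hat S .
\]
Likewise, by Leray--Hirsch, the completed Ext algebra of $\pi^*\LL$ is $A\otimes_{\C[y]^{S_v}}\hat S$.

Let $\bR=\C[[t_1,\dots,t_n]]$. Map $\hat S$ to $\bR$ by sending the $v_i$ variables at the exponent $i$ bijectively to the $t_j$ with $c_j\in\{i-1,i\}$. This maps $\C[y]^{S_v}$ onto $R=\C[t]^{S_w}$, as one sees from power sums by induction on $i$. Theorem \ref{thm:BV} gives an isomorphism of $\bR$-algebras
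\[
\bA:=\End(\bP)\otimes_{\hat\Zg}\bR\ \simeq\ A\otimes_{\C[y]^{S_v}}\bR
\]
that matches the idempotents $e_\phi$. If $M$ lies in the block and has an infinitesimal character, then $M^\flat=\Hom(\bP,M)$ is a right $\bA$-module on which the $t_j$ act by zero. In particular it is a right $A$-module.

\subsubsection{}
For $\eps\in\{\pm\}^n$ consider the representation induced from characters of $\GL_2(\R)^n$,
\[
I_\eps(t)=\big(\chi_{c_1}^{\eps_1}\nu^{t_1+1/2}\circ\det\big)\times\dots\times\big(\chi_{c_n}^{\eps_n}\nu^{t_n+1/2}\circ\det\big).
\]
We write $I_\eps$ for this family over $\bR$. Let $\psi_\eps=\bigoplus_j\chi_{c_j}^{\eps_j}$ and $f_\eps=e_{\hat\psi_\eps}$. The orbit $O=O_{\hat\psi_\eps}$ consists of $\theta_V$-stable filtrations, and $f_\eps Af_\eps=H^*_{\Kc}(O)$. Let $\xi_\eps:f_\eps\bA f_\eps\to\bR$ send the Chern roots of the $\pm1$-eigenbundle of $\gr_iV$ to the $t_j$ with $(c_j,\eps_j)=(i,\pm)$ or $(i-1,\mp)$.

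\begin{lemma}\label{lem:xi}
$\Hom(P_{\hat\psi_\eps},I_\eps)$ has rank one over $\bR$, and $f_\eps\bA f_\eps$ acts on it by $\xi_\eps$.
\end{lemma}

\begin{proof}
The constituents of $I_\eps(0)$ are among those of the principal series $\lambda(\hat\psi_\eps)$. The lowest $K$-type of the latter is an exterior power of $\C^N$. It has multiplicity one, belongs to $L(\hat\psi_\eps)$ \cite{Vo}, and occurs in $I_\eps(0)$. This gives the rank.

Let $\eta\subseteq\pi^{-1}O$ be the closed orbit in which the two lines assigned to $t_j$ have the signs $\eps_j$ and $-\eps_j$. Let $J$ be the principal series over $\hat S$ deforming the standard module of $\eta$. It is generically irreducible, and $\Hom(P_\eta,J)$ has rank one over $\End(P_\eta)=\hat S$. So the central algebra $H^*_{\Kc}(\Bt)$ acts on $J$ through restriction to $\eta$. By the localization theorem this algebra maps onto $H^*_{\Kc}(\pi^{-1}O)$ over the fraction field of $\hat S$. Hence $H^*_{\Kc}(\pi^{-1}O)$ acts on $\Hom(T^*P_{\hat\psi_\eps},J)=\Hom(P_{\hat\psi_\eps},TJ)$ through restriction to $\eta$ as well. Over $\bR$ this character becomes $\xi_\eps$, and $I_\eps$ is generically a constituent of $TJ\otimes_{\hat S}\bR$.
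\end{proof}

\section{The module of symplectic periods}\label{s:per}

\subsection{Freeness}

The algebra $\Zg$ acts on $(P_\tau)_H$ through the invariant differential operators on $G/H$. By the Harish-Chandra isomorphism for $G/H$ these form the algebra $D$ of functions on the variety of infinitesimal characters $\{z_1,z_1+1,\dots,z_n,z_n+1\}$. Thus $D=\C[z]^{S_n}$, and it is a quotient of $\Zg$.

\begin{proposition}\label{prop:free}
$(P_\tau)_H$ is a free $D$-module of rank $\dim\tau^{\mathrm{SO}(2)^n}$. If $t_i-t_j\notin\Z$ for $i\ne j$, its fibre at $z=c+t$ is dual, as an $\End(P_\tau)$-module, to $\bigoplus_\eps\Hom(P_\tau,I_\eps(t))$.
\end{proposition}

\begin{proof}
We have $K\cap H=\mathrm U(n)$. The orthogonal complement $\mathfrak s$ of $\mathfrak h+\mathfrak k$ is the complexified space of Hermitian matrices, that is, the adjoint representation of $\mathrm U(n)$. The Poincar\'e--Birkhoff--Witt theorem gives $U(\mathfrak g)\simeq U(\mathfrak h)\otimes_{U(\mathfrak h\cap\mathfrak k)}(S(\mathfrak s)\otimes U(\mathfrak k))$. Therefore
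\[
\gr(P_\tau)_H=(S(\mathfrak s)\otimes\tau)_{\mathrm U(n)},
\]
and $\gr D=S(\mathfrak s)^{\mathrm U(n)}$ acts by multiplication. The first assertion is now Kostant's theorem \cite{Ko}.

For $t$ as in the statement, the $I_\eps(t)$ are irreducible, pairwise inequivalent and, by Lemma \ref{lem:her}, distinguished. Composition with their invariant forms embeds $\bigoplus_\eps\Hom(P_\tau,I_\eps(t))$ in the dual of the fibre. The dimensions agree because $\bigoplus_\eps I_\eps(t)|_K=\operatorname{Ind}_{\mathrm{SO}(2)^n}^K1$.
\end{proof}

Consequently an integral distinguished representation has exponents of type $v$ for some $w$. Moreover $(P_\phi)_H=0$ unless $L(\phi)$ lies in the block. The completion of $D$ at $z=c$ is the completion $\hat R$ of $R$. Define the left $\bA$-module
\[
\Per=\bP_H\otimes_{\hat R}\bR .
\]
It is free of finite rank over $\bR$, and right exactness gives
\begin{equation}\label{eq:MH}
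M_H=M^\flat\otimes_\bA\Per .
\end{equation}

The modules $P_\tau$, $(P_\tau)_H$ and $I_\eps(t)$ are defined over $\overline{\mathbb Q}$. Their fibres at a prime $\pp$ of $\bR$ can therefore be studied at a complex point $t$, by embedding in $\C$ the field generated over $\overline{\mathbb Q}$ by the $t_j$ modulo $\pp$. We do this without further comment. For $\pp=0$ we get
\begin{equation}\label{eq:gen}
\Per\otimes\operatorname{Frac}\bR=\bigoplus_\eps\V_\eps,
\end{equation}
where $\V_\eps$, the dual of $\Hom(\bP,I_\eps)\otimes\operatorname{Frac}\bR$, is absolutely simple.

\subsection{Translation functors}

\subsubsection{}
Let $F_c$ be the summand of the functor $\otimes\,\C^N$ that changes one exponent $c$ to $c+1$. Let $E_c$ be the summand of $\otimes\,(\C^N)^*$ that changes one exponent $c$ to $c-1$. By the classification of projective functors \cite{BGe}, $F_c$ commutes with $E_{c+2}$, and $F_c^k$ and $E_c^k$ are sums of $k!$ copies of functors $F_c^{(k)}$ and $E_c^{(k)}$.

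\begin{lemma}\label{lem:EF}
There are isomorphisms $(F_c^kM)_H\simeq(E_{c+2}^kM)_H$, natural in $M$.
\end{lemma}

\begin{proof}
Since the functors commute, we may take $k=1$. The modules $F_cM$ and $E_{c'}M$ are the generalized eigenspaces of $\Omega=\sum e_{ab}\otimes e_{ba}$ for the eigenvalues $c+\frac{1-N}2$ and $-c'+\frac{1-N}2$. The symplectic form identifies $\C^N$ with its dual. This identification respects the action of $\mathfrak h$ and changes the sign of the action of $\mathfrak h^\perp$. So the sum of the two operators $\Omega$ is $2\sum X_a\otimes X^a$, taken over dual bases of $\mathfrak h$. On $H$-coinvariants this equals $-2\sum1\otimes X_aX^a=-(N+1)$. The eigenspaces therefore match when $c'=c+2$.
\end{proof}

\subsubsection{}
Let $q=n-p$ and
\[
\bB_p=\C[[t]]^{S_p\times S_q}\otimes_{\C[[t]]^{S_n}}\bR .
\]
This is a local ring. We embed it in the product of copies of $\bR$ indexed by the $\eps$ with $p$ plus signs: the $\eps$-component evaluates the first factor at the two sets $\{t_j:\eps_j=+\}$ and $\{t_j:\eps_j=-\}$. The next result controls how the summands of \eqref{eq:gen} are glued.

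\begin{proposition}\label{prop:e}
For each $p$ there is a parameter $\phi_p$, with idempotent $e_p=e_{\phi_p}$, such that:
\begin{enumerate}
\item $e_p\V_\eps$ is a line if $\eps$ has $p$ plus signs, and is zero otherwise. The componentwise action of $\bB_p$ is given by elements of $e_p\bA e_p$, and $e_p\Per$ is free of rank one over $\bB_p$.
\item $L(\phi_p)$ has the same Gelfand--Kirillov dimension as $I_\eps(0)$.
\item Every covector $(V_\bullet,x)$ in the singular support $\MS(\IC_{\phi_p})$ satisfies $x^2=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
After twisting by a power of $\det$, assume that all $c_j\ge0$. For $m\ge0$ replace each $c_j$ by $\min(c_j,m)$, and let $\hat R_m$ and $I^m_\eps$ be the resulting versions of $\hat R$ and $I_\eps$. Put $B_m=\C[[t]]^{S_p\times S_q}\otimes_{\hat R_0}\hat R_m$. We construct projectives $P^m$ such that $(P^m)_H$ is free of rank one over $B_m$. The action will come from endomorphisms of $P^m$, and will be given on $\Hom(P^m,I_\eps^m)$ by the $\eps$-component.

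Let $m=0$ and $\tau=\bigwedge^{2q}\C^N$. This $K$-type occurs once in $I^0_\eps$ if $\eps$ has $q$ minus signs, and does not occur otherwise. So $\End(P_\tau)$ acts on $(P_\tau)_H$ through a subring of $\C[t]^{S_p\times S_q}$. Consider an endomorphism whose symbol sends a symmetric matrix $X$ to the derivation of $\tau$ defined by $X^k$. It acts by a polynomial with leading term $\pm2\sum_{\eps_j=-}t_j^k$. Together with $\Zg$, these generate all of $\C[t]^{S_p\times S_q}$. By Proposition \ref{prop:free}, the completion of $(P_\tau)_H$ is Cohen--Macaulay of rank one over the regular ring $B_0$, and hence free. Since $B_0$ is local, only one indecomposable summand of the completion of $P_\tau$ has non-zero coinvariants. Call it $P^0$. Its head is $I^0_\eps(0)$, which is irreducible because, up to a twist, it is unitarily induced \cite{Vo}.

Given $P^m$, let $k=\#\{j:c_j>m\}$ and put
\[
M=F_{m+1}^{(k)}P^m,\qquad P^{m+1}=F_m^{(k)}M .
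\]
The exponent $m+2$ does not occur in $P^m$. So $F^{(k)}_{m+1}$ is here a translation off a wall, with adjoint $E^{(k)}_{m+2}$. As in \S\ref{sss:sing}, $E^{(k)}_{m+2}M$ is obtained from $P^m$ by extending scalars to the completed centre acting on $M$. Lemma \ref{lem:EF} and the Krull--Schmidt theorem give
\[
(P^{m+1})_H\simeq(E^{(k)}_{m+2}M)_H=(P^m)_H\otimes_{\hat R_m}\hat R_{m+1},
\]
compatibly with $\End(P^m)$ and with the centre acting on $M$. This is free of rank one over $B_{m+1}$.

To identify the action, apply the adjoint functors to $I^{m+1}_\eps$ at the generic point. Tensoring a character of $\GL_2$ with $(\C^2)^*$ lowers only its smaller exponent. So $E^{(k)}_{m+1}$ lowers the smaller exponent in each of the $k$ factors with $c_j>m$, and $E^{(k)}_{m+2}$ then lowers the larger one. The result is $I^m_\eps$, with the same $t$ and the same signs. Thus $B_{m+1}$ acts by its $\eps$-component. In particular $\hat R_{m+1}$ acts as the centre does.

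For large $m$ we are at the original exponents. As $B_m$ is local, exactly one indecomposable summand $P_{\phi_p}$ of $P^m$ has non-zero coinvariants. This proves (1).

A translate of $L(\phi_p)$ has $I^0_\eps(0)$ as a constituent, and $L(\phi_p)$ is a constituent of $I_\eps(0)$. This proves (2).

Finally, $T^*P_{\phi_p}$ is a summand of a projective functor applied to $T^*P^0$, hence of a product of wall-crossing functors applied to it. Under Theorem \ref{thm:BV}, $T^*P^0$ corresponds to a complex pulled back from the Grassmannian of $n$-planes, where every covector satisfies $x^2=0$. The functors $\Theta_s$ do not enlarge the set of $x\in\End(V)$ occurring in a singular support. This proves (3).
\end{proof}

Put $e=\sum_pe_p$ and $\bB=\prod_p\bB_p$.

\subsection{The fibres in codimension one}

For an integer $k\ge0$ let $I(s)=(\chi_k^{\eps_1}\nu^s\circ\det)\times(\chi_0^{\eps_2}\circ\det)$, a representation of $\GL_4(\R)$. Let $I'(s)$ be the product in the opposite order.

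\begin{lemma}\label{lem:GL4}
$I(0)$ is irreducible if $k=0$, or if $k=1$ and $\eps_1=\eps_2$. Otherwise it has an irreducible submodule $B$ whose quotient $F$ is irreducible and of smaller Gelfand--Kirillov dimension. In that case:
\begin{enumerate}
\item If $\eps_1\ne\eps_2$, there are intertwining operators $I(s)\rightleftarrows I'(s)$, regular and non-zero at $s=0$, whose product has a simple zero there.
\item If $\eps_1=\eps_2$, then $B$ is not $\Sp$-distinguished.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a twist, $I'(s)$ is the space of functions of degree $a=k+s-2$ and fixed parity on the cone of decomposable vectors in $\bigwedge^2\R^4=\R^{3,3}$. Restrict them to $\{(x,y)\in S^2\times S^2\}$. They are spanned by the products of spherical harmonics of degrees $(l,l')$, where $l+l'\equiv k\pmod2$ exactly when $\eps_1=\eps_2$. Elements of negative determinant exchange $l$ and $l'$. By \cite[\S2]{HT}, the transitions from $(l,l')$ to $(l+1,l'+1)$, $(l+1,l'-1)$, $(l-1,l'+1)$, $(l-1,l'-1)$ are non-zero multiples of
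\[
a-l-l',\qquad a-l+l'+1,\qquad a+l-l'+1,\qquad a+l+l'+2 .
\]
This gives the composition series: $F$ is the region $l+l'\le k-2$ if $\eps_1=\eps_2$, and the region $|l-l'|\le k-1$ otherwise. The zeros are simple, which gives (1).

For (2), take $s=0$ and realize $\mathfrak h$ as the stabilizer of the first coordinate vector. An invariant form $\ell$ on $I'(0)$ is invariant under $\mathrm{SO}(2)\times\mathrm{SO}(3)$, so it is determined by the numbers $\ell(x_1^m)$ with $m\equiv a\pmod 2$. Let $X_{ij}=x_i\partial_{y_j}+y_j\partial_{x_i}$, which lies in $\mathfrak h$ for $i=2,3$. A direct computation gives
\[
\sum_{i=2}^3\sum_{j=1}^3X_{ij}(x_1^mx_iy_j)=(a+3-m)\,x_1^m-(a+1-m)\,x_1^{m+2}.
\]
Both coefficients are odd, hence non-zero. The submodule $F$ of $I'(0)$ contains $1$ or $x_1$. So if $\ell$ vanishes on $F$, then $\ell=0$.
\end{proof}

\begin{proposition}\label{prop:wall}
Let $\pp$ be a prime of height one in $\bR$ and $\Lambda$ an $\bA_\pp$-lattice in $\V_\eps$. Either $\Lambda/\pp\Lambda$ is simple, or $\pp=(t_i-t_j)$ with $c_i>c_j$ and $\Lambda/\pp\Lambda$ has two constituents $F_\eps$ and $B_\eps$. In the second case:
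\begin{enumerate}
\item $eF_\eps=0$ and $f_\eps B_\eps=0$, and $F_\eps$ does not occur in the reduction of $\V_{\eps'}$ for $\eps'\ne\eps$.
\item If $\eps_i\ne\eps_j$, then $\Lambda/\pp\Lambda$ is not semisimple.
\item If $\eps_i=\eps_j$, then $B_\eps$ is not a quotient of $\Per_\pp$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\pp$ contains no $t_i-t_j$, the factors of $I_\eps$ are disjoint at $\pp$ and their product is irreducible. If $\pp=(t_i-t_j)$, then up to a twist and reordering $I_\eps$ becomes $I(0)\times\rho$, where $\rho$ is irreducible and disjoint from $I(0)$. In the reducible case its constituents are $F\times\rho$ and $B\times\rho$. They give $F_\eps$ and $B_\eps$.

The specialization of $F\times\rho$ at $t=0$ has smaller Gelfand--Kirillov dimension than $I_\eps(0)$. So $eF_\eps=0$ by Proposition \ref{prop:e}(2). Since $F$ is a Langlands quotient of a principal series, this specialization contains the lowest $K$-type. Hence $f_\eps F_\eps\ne0$, and $f_\eps B_\eps=0$ by Lemma \ref{lem:xi}. The parameter of $F\times\rho$ determines $\eps$. This proves (1). Part (3) follows from Lemmas \ref{lem:GL4}(2) and \ref{lem:her}(2).

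For (2), the module $I(0)\times\rho$ is a quotient of a standard module, and so is not semisimple. By duality neither is $I'(0)\times\rho$. Lemma \ref{lem:GL4}(1) thus provides lattices $\Lambda_1\supset\Lambda_2\supset\pp\Lambda_1$ with simple heads $\Lambda_1/\Lambda_2$ and $\Lambda_2/\pp\Lambda_1$. Scale $\Lambda$ so that it lies in $\Lambda_1$ but not in $\pp\Lambda_1$. By Nakayama's lemma it equals $\Lambda_1$ or $\Lambda_2$.
\end{proof}

\section{The microlocal module}\label{s:geo}

In this section we fix $p$ and write $\Geo_p(F)=H^*_{K_p}(Z_p,\G F)$. The letter $F$ now denotes a $\Kc$-equivariant constructible complex on $\B$. We refer to \cite{KS} for specialization $\operatorname{sp}_Y$, the Fourier--Sato transform $(\,\cdot\,)^\wedge$ and microlocalization $\mu_Y=(\operatorname{sp}_Y)^\wedge$.

\subsection{The functor $\G$}\label{ss:G}

Let $\sigma(r)=\diag(1,r)\in\Kc$, relative to $V=W'\oplus W''$. Then $Y$ is a connected component of the fixed locus of $\sigma$. A covector at $V_\bullet$ is an endomorphism $x$ with $xV_i\subseteq V_{i-1}$. The conormal vectors to $Y$ are
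\[
x=\begin{pmatrix}0&u\\a&0\end{pmatrix},\qquad uW''_i\subseteq W'_i,\quad aW'_i\subseteq W''_{i-2}.
\]
The complex $\mu_YF$ is $K_p\times K_p$-equivariant and is supported in $\MS(F)$. By $\Kc$-equivariance $x$ is odd there, which means that $u$ and $a$ commute with $\theta$. If $u$ is also invertible, then $W''_\bullet=u^{-1}W'_\bullet$. The locus of such covectors is $K_p\times Z_p$, where $Z_p$ is the slice $u=1$ and the second copy of $K_p$ acts freely. So the restriction of $\mu_YF$ to the open set where $u$ is invertible descends to a $K_p$-equivariant complex on $Z_p$.

We call this complex $\G F$, after a shift that makes $\G$ preserve perverse sheaves \cite[\S10.3]{KS}. The functor $\G$ commutes with Verdier duality: $\mu_Y$ does so up to the antipodal map, which here is $\sigma(-1)$.

\begin{lemma}\label{lem:unit}
$\G\IC_\phi$ is supported on the strata $Z_\psi$ with $O_{\hat\psi}\subseteq\overline{O_\phi}$. The stratum $Z_\psi$ is open in the support of $\G\IC_{\hat\psi}$, and on it this sheaf is $\C[d(\psi)]$.
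\end{lemma}

\begin{proof}
The assertions on supports follow from \S\ref{ss:orb}. Near $Q_\psi\times Q_\psi$ the complex $\IC_{\hat\psi}$ is the constant sheaf on a smooth $\sigma$-stable subvariety. This subvariety meets $Y$ cleanly, so the microlocalization is the constant sheaf on the intersection of the two conormal bundles. That intersection consists of all even pairs $(u,a)$.
\end{proof}

\subsection{Shalika orbits}

\subsubsection{}
Let $U=\{1+b:b\in\Hom(W',W'')\}$ and let $\kappa:X=U\cdot Y\to\B$ be the inclusion. Then $X$ is a vector bundle over $Y$, and its dual $X^*$ is the bundle of pairs $(y,u)$.

\begin{lemma}\label{lem:push}
Up to an even shift, the direct image of $\mu_YF$ under $(y,u,a)\mapsto(y,u)$ is $(\kappa^!F)^\wedge$.
\end{lemma}

\begin{proof}
The direct image is the Fourier--Sato transform of the $!$-restriction of $\operatorname{sp}_YF$ to the subbundle $X$ of the normal bundle \cite[\S3.7]{KS}. The complex $\kappa^!F$ is conic, by $\sigma$-equivariance, so it has a canonical map to this restriction. We check locally that the map is an isomorphism.

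Choose coordinates $(y,b,b')$ in which $X=\{b'=0\}$ and $\sigma(r)$ acts by $(y,rb,r^{-1}b')$. The complex $\operatorname{sp}_YF$ is the limit, as $r\to0^+$, of the pullbacks of $F$ under $(y,rb,rb')$. By equivariance these are the pullbacks under $(y,b,r^2b')$. Hence $\operatorname{sp}_YF=\operatorname{sp}_XF$, and the $!$-restriction of $\operatorname{sp}_XF$ to $X$ is $\kappa^!F$ \cite[\S4.2]{KS}.
\end{proof}

\subsubsection{}
Let $\Sh=\GL(W)\ltimes U$ be the Shalika group, with $\GL(W)$ embedded diagonally, and let $\tr:\Sh\to\C$ be the homomorphism given by $\tr b$. An $\Sh$-orbit $\OO$ in $\B$ or $\Bt$ is \emph{relevant} if $\tr$ vanishes on its stabilizers. Every orbit contains a $\sigma$-fixed point. So a relevant orbit has a unique function $\beta$, homogeneous of degree one for $\sigma$, with $\beta(gx)=\beta(x)+\tr g$. Put
\[
\OO^+=\{x\in\OO:\operatorname{Re}\beta(x)\ge0\},
\]
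and let $\C_{\OO^+}$ be the constant sheaf on this set, extended by zero.

The part $\OO_w$ of $X$ over the diagonal of $Y$ is a relevant orbit, and its function $\beta$ is the section $u=1$ of $X^*$. By Lemma \ref{lem:push}, $\Geo_p(F)$ is the equivariant cohomology of the $!$-restriction of $(\kappa^!F)^\wedge$ to this section. The Fourier--Sato transform is defined by taking sections with supports in a closed half-space. Base change therefore gives, up to a shift,
\begin{equation}\label{eq:half}
\Geo_p(F)\simeq\Ext^*_{K_p}(\C_{\OO_w^+},F).
\end{equation}

The ring $R$ acts on $\Geo_p(F)$ by the Chern classes of the bundles $\gr_iW$ on $\Fl$. The subring $\C[y]^{S_v}$ of $A$ acts through $R$.

\begin{proposition}\label{prop:gfree}
$\Geo$ is a free $R$-module of finite rank.
\end{proposition}

\begin{proof}
The ring $H^*_{K_p}(\Fl)$ is finite over both $R$ and $H^*_{K_p}(\mathrm{pt})$, which are polynomial rings in $n$ variables. Freeness over either means being maximal Cohen--Macaulay. So we may prove freeness over $H^*_{K_p}(\mathrm{pt})$.

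Let $\mathcal C$ be the class of complexes on $\Bt$ obtained from the $\C_{\OO^+}$, with $\OO$ relevant, by even shifts and extensions. It contains $\pi^*\C_{\OO_w^+}$.

\emph{The class $\mathcal C$ is stable under $\Theta_s$.} An $\Sh$-orbit in $\Bt$ is determined by the position of the flag relative to $W''$ and by the relative position of the flags induced on $W''$ and $V/W''\simeq W$. So a fibre of $\pi_s$ meets two orbits, one in a point and the other in an affine line. The stabilizer $\Gamma$ of the fibre fixes the point and is transitive on the line.

If $\tr$ vanishes on $\Gamma$, both orbits are relevant and $\beta$ is constant on the fibre. Then $\Theta_s$ takes each of the two sheaves to an even shift of an extension of one by the other. Otherwise only the open orbit can be relevant, and then $\beta$ is a non-constant affine function on the line. A closed half-plane has no compactly supported cohomology, so $\Theta_s\C_{\OO^+}=0$.

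\emph{For $C\in\mathcal C$ and a closed $\Kc$-orbit $\eta$, the module $\Ext^*_{K_p}(C,\C_\eta)$ is free of finite rank and lies in even degrees.} It suffices to take $C=\C_{\OO^+}$. The orbit $\eta$ is a component of the fixed locus of $\theta_V=(\theta,\theta)\sigma(-1)$, and $\theta_V$ changes the sign of $\beta$. So $\OO^+\cap\eta$ is a union of components of the smooth variety $\OO^{\theta_V}$. The orbit $\OO$ fibres over the complete flag variety of $W''$. Over a $\theta$-stable flag the fibre is an affine space on which $\theta_V$ acts linearly. Each component of $\OO^{\theta_V}$ is therefore a bundle of affine spaces over the flag variety of $K_p$. The claim follows from the Thom isomorphism.

By the decomposition theorem, $\pi^*\IC_\phi$ is a shifted summand of some $\Theta_{s_1}\cdots\Theta_{s_k}\C_\eta$. Also $\IC_\phi$ is a summand of $\pi_*\pi^*\IC_\phi$, and the $\Theta_s$ are self-adjoint up to an even shift. The proposition follows from \eqref{eq:half} and the two claims.
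\end{proof}

\subsection{The filtration by strata}

Let $\Pi_\psi$ be the equivariant cohomology of the $!$-restriction of $\G\LL$ to $Z_\psi$. It is a graded $A$-module.

\begin{proposition}\label{prop:filt}
\begin{enumerate}
\item $\Pi_\psi$ is generated over $A$ by the unit section in $e_{\hat\psi}\Pi_\psi$.
\item The long exact sequences for the cohomology of $\G\LL$ with supports in unions of strata break into short exact sequences. In particular $\Geo$ has a filtration with subquotients $\Pi_\psi$, the classes $s_\psi$ exist, and they generate $\Geo$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\psi=\bigoplus_\delta\delta^{\oplus m_\delta}$, take $W_\bullet\in Q_\psi$ and let $y=(W_\bullet,W_\bullet)$. By Lemma \ref{lem:wt}, the semisimple quotient of $\End_0^+$ is $\mathsf M=\prod_\delta\operatorname{Mat}_{m_\delta}(\C)$. Let $\Gamma_0$ be its unit group. Then $\Gamma=\Gamma_0\times\Gamma_0$ is a Levi subgroup of the stabilizer of $y$ in $K_p\times K_p$.

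Extend $\End_0^+\to\mathsf M$ to a $\Gamma$-equivariant linear map $X_y^*\to\mathsf M$, and let $\iota:\mathsf M^*\to X_y\subseteq\B$ be its transpose. An even $u$ is invertible exactly when its image in $\mathsf M$ is. So Lemma \ref{lem:push} and base change give, up to a shift whose parity does not depend on $\psi$,
\begin{equation}\label{eq:Pi}
\Pi_\psi=H^*_\Gamma\big(\mathsf M^\times,(\iota^!\LL)^\wedge\big).
\end{equation}

We claim that $\iota^!\LL$ is semisimple. Let $\gamma$ be the diagonal cocharacter of $\Gamma$ with weight $2h(\delta)$ on the $\delta$-isotypic parts of $W'$ and $W''$. The conormal space to $O_{\hat\psi}$ at $y$ is
\[
\End_1^-\oplus\End_1^-\oplus\End_0^+\oplus\End_2^+ .
\]
By Lemma \ref{lem:wt} all weights of $\gamma$ on it are $\le0$, and the zero weight space is $\mathsf M$. In the big cell around $y$, choose a linear $\Gamma$-stable slice to $O_{\hat\psi}$ containing $\mathsf M^*$. It is contracted to $y$ by $\gamma^k\sigma$ for large $k$, so it is transversal to all orbits. It is contracted to $\mathsf M^*$ by $\gamma$. Thus $\iota^!$ is a hyperbolic restriction on the slice, and the claim follows from Braden's theorem \cite{Br}.

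The only irreducible equivariant local system on $\mathsf M^\times$ is trivial. So among the simple equivariant perverse sheaves on $\mathsf M^*$, only the skyscraper at $0$ has a Fourier transform that is non-zero on $\mathsf M^\times$. Each skyscraper summand of $\iota^!\LL$ contributes $H^*_{\Gamma_0}(\mathrm{pt})$ to \eqref{eq:Pi}. Hence restriction from $\mathsf M$ to $\mathsf M^\times$ is a surjection
\[
H^*_\Gamma(i_y^!\LL)\to\Pi_\psi,
\]
and $H_\Gamma^*(\mathrm{pt})$ acts on $\Pi_\psi$ through $H^*_{\Gamma_0}(\mathrm{pt})$. The stalks and costalks of $\IC_\phi$ lie in degrees congruent to $\dim O_\phi$ modulo $2$ \cite{LV}. So $e_\phi\Pi_\psi$ lies in degrees of one parity, independent of $\psi$. This gives the exactness in (2).

Let $\Delta$ be the $\Kc$-equivariant cohomology of the $!$-restriction of $\LL$ to $O_{\hat\psi}$. By the same parity vanishing, $\Delta$ generates $H^*_\Gamma(i_y^!\LL)$ over $H_\Gamma^*(\mathrm{pt})$, and the restriction map $Ae_{\hat\psi}=\Ext^*_{\Kc}(\IC_{\hat\psi},\LL)\to\Delta$ is onto \cite[\S2]{JMW}. The multiplicity space of $\delta$ in $\hat\psi$ is the sum of those of $\delta$ and $\nu^{-1}\delta$ in $\psi$. Taking Chern classes, we see by induction on $h(\delta)$ that $H^*_{\Kc}(O_{\hat\psi})\to H^*_{\Gamma_0}(\mathrm{pt})$ is onto. Hence $Ae_{\hat\psi}\to\Delta\to\Pi_\psi$ is onto. The image of $e_{\hat\psi}$ spans the lowest degree of $e_{\hat\psi}\Pi_\psi$, so it is a multiple of the unit section. This proves (1) and the rest of (2).
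\end{proof}

\subsection{The generic fibre}

We have $H^*_{K_p}(\Fl)\otimes_R\bR=\bB_p$. So $\bB$ acts on $\Geo\otimes_R\bR$, commuting with $\bA$, and $\Geo\otimes_R\operatorname{Frac}\bR$ splits into summands $\V'_\eps$.

\begin{lemma}\label{lem:ggen}
$\V'_\eps\simeq\V_\eps$ for every $\eps$.
\end{lemma}

\begin{proof}
If $\psi$ is not a sum of characters, its stabilizer has rank less than $n$ and $\Pi_\psi$ is torsion over $R$. So $\V_\eps'$ is the $\eps$-component of $\Pi_{\psi_\eps}\otimes_R\operatorname{Frac}\bR$. By Proposition \ref{prop:filt} it is generated by $f_\eps\V'_\eps$. By Lemma \ref{lem:unit}, $f_\eps\Pi_{\psi_\eps}=H^*_{K_p}(Q_{\psi_\eps})$. Hence $f_\eps\V_\eps'$ is a line on which $f_\eps\bA f_\eps$ acts by $\xi_\eps$.

The diagonal torus of $K_p$ has finitely many fixed points in $Z_p$. By the localization theorem, $\V'_\eps$ is the localized equivariant stalk of $\G\LL$ at one of them, and also the localized costalk. So $\V'_\eps$ is self-dual for the anti-involution of $A$ given by Verdier duality, which fixes $f_\eps$. It follows that every non-zero submodule contains the line $f_\eps\V'_\eps$, and $\V'_\eps$ is simple. A simple module not killed by $f_\eps$ is determined by its $f_\eps$-part. We conclude by Lemma \ref{lem:xi}.
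\end{proof}

\begin{lemma}\label{lem:sq}
Let $F$ be perverse, with $x^2=0$ on $\MS(F)$. Then $\G F$ is a shifted constant sheaf on the zero section $\Fl\subseteq Z_p$. Thus $\Geo_p(F)\otimes_R\bR$ is free over $\bB_p$.
\end{lemma}

\begin{proof}
If $u$ is invertible and $x^2=0$ on $T_Y^*\B$, then $a=0$. So, where $u$ is invertible, $\mu_YF$ is supported on the smooth variety $K_p\times\Fl$. We show that its singular support is conormal to this variety. By equivariance it suffices to work at a point with $u=1$, and to test against the vector fields of the diagonal copy of $\mathfrak{gl}(W)$.

By \cite[Theorem 6.4.1]{KS}, $\MS(\mu_YF)$ lies in the normal cone of $\MS(F)$ along $T^*_Y\B$. Here the normal bundle of this Lagrangian is identified with its cotangent bundle. Write a general covector as $x=\left(\begin{smallmatrix}b&u\\a&b'\end{smallmatrix}\right)$. Under the identification, pairing with the vector field of $\zeta\in\mathfrak{gl}(W)$ is, up to sign, the differential of its Hamiltonian $\tr(\zeta(b+b'))$.

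The equation $x^2=0$ gives $bu+ub'=0$. So the function $\tr(\zeta(b+ub'u^{-1}))$ vanishes on $\MS(F)$. It also vanishes on $T_Y^*\B$, where $b=b'=0$. Its differential therefore kills the normal cone. At our point it has the same differential as the Hamiltonian. Hence $\G F$ is locally constant on $\Fl$, which is simply connected.
\end{proof}

\section{Comparison of the two modules}\label{s:cmp}

\begin{theorem}\label{thm:cmp}
The $\bA$-modules $\Per$ and $\Per'=\Geo\otimes_R\bR$ are isomorphic.
\end{theorem}

Since $R$ acts on $\Geo$ through $A$, this and \eqref{eq:MH} give Theorem \ref{C}(1).

\begin{proof}
By \eqref{eq:gen} and Lemma \ref{lem:ggen}, both modules are lattices in $\bigoplus_\eps\V_\eps$. By Proposition \ref{prop:e}(1), $e\Per$ is free of rank one over $\bB$. The same holds for $e\Per'$, by Proposition \ref{prop:e}(3), Lemma \ref{lem:sq} and a comparison of generic ranks. Rescaling the isomorphisms $\V'_\eps\simeq\V_\eps$, we may assume that
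\[
e\Per=e\Per' .
\]
Both lattices are free over $\bR$, by Propositions \ref{prop:free} and \ref{prop:gfree}. So it is enough to show that $\Per_\pp=\Per'_\pp$ for every prime $\pp$ of height one.

Let $\Lambda$ be either of these two localizations, and let $\pr_\eps$ be the projection to $\V_\eps$. We use the following observation:
\begin{itemize}
\item[$(*)$] every constituent of $\pr_\eps\Lambda/(\Lambda\cap\V_\eps)$ also occurs in the reduction of some $\V_{\eps'}$ with $\eps'\ne\eps$.
\end{itemize}
Indeed, this quotient is isomorphic to the analogous quotient for the complementary summand.

We first show that $\pr_\eps\Lambda$ has a simple head that is the same for both choices of $\Lambda$. This is clear if the reduction of $\V_\eps$ is simple. Otherwise $\pp=(t_i-t_j)$ and we use the notation of Proposition \ref{prop:wall}.

\emph{The case $\eps_i\ne\eps_j$.} The head is simple by Proposition \ref{prop:wall}(2). Suppose that it is $F_\eps$. Then $(*)$ and Proposition \ref{prop:wall}(1) give $\pr_\eps\Lambda\subseteq\Lambda$. Applying $e$, we find that $\bB_\pp$ contains the idempotent of the $\eps$-component. This is impossible: if $\eps'$ is obtained from $\eps$ by exchanging $\eps_i$ and $\eps_j$, the $\eps$- and $\eps'$-components of any element of $\bB$ are congruent modulo $\pp$. So the head is $B_\eps$.

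\emph{The case $\eps_i=\eps_j$.} Now the $\eps$-component of $\bB$ differs modulo $\pp$ from all the others. Since $\bB$ acts on $e\Per$ through $e\bA e$, the module $B_\eps$ occurs in no other summand. By $(*)$, $\pr_\eps\Lambda$ is a direct summand of $\Lambda$. If $\Lambda=\Per_\pp$, its head is $F_\eps$ by Proposition \ref{prop:wall}(3).

Let $\Lambda=\Per'_\pp$. The orbit $Q_{\psi_\eps}$ is closed, so $\Pi_{\psi_\eps}$ is a submodule of $\Geo$, generated by its $f_\eps$-part. By Lemma \ref{lem:sq}, its $e$-part is the image of the Gysin map of $Q_{\psi_\eps}$ in $H^*_{K_p}(\Fl)$. The $\eps$-component of this image is generated by the Euler class
\[
\prod_{c_k>c_l,\ \eps_k\ne\eps_l}(t_k-t_l),
\]
which is a unit at $\pp$. So the submodule of $\pr_\eps\Lambda$ generated by the $f_\eps$-part contains the whole $e$-part. As $f_\eps B_\eps=0$ and $eB_\eps\ne0$, the module $B_\eps$ is not a quotient. The head is again $F_\eps$.

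Two lattices in $\V_\eps$ with the same simple head are homothetic, because that head has multiplicity one in the reduction. Their $e$-parts agree, so $\pr_\eps\Per_\pp=\pr_\eps\Per_\pp'$ for all $\eps$.

Finally let $\Lambda^+=\Per_\pp+\Per'_\pp$. The module $\Lambda^+/\Lambda$ has finite length and is killed by $e$, so its constituents are among the $F_\eps$. As $F_\eps$ occurs only in $\V_\eps$, its multiplicity equals its multiplicity in $\pr_\eps\Lambda^+/\pr_\eps\Lambda=0$. Hence $\Lambda^+=\Lambda$ for both choices of $\Lambda$.
\end{proof}

\section{The $\Sp$-distinguished representations}\label{s:dist}

The algebra $A$ is non-negatively graded, and its degree zero part is spanned by the $e_\phi$. So Theorem \ref{C}(1) gives
\begin{equation}\label{eq:head}
L(\phi)_H\simeq e_\phi(\Geo/A^{>0}\Geo).
\end{equation}

\subsection{Irreducible components}\label{ss:comp}

\begin{proof}[Proof of Theorem \ref{B}]
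Let $z$ be a general point of $Z_\psi$. Near $z$ the variety $Z$ equals $Z_\psi$, and the perverse sheaf $\G\LL$ is a local system placed in degree $-d(\psi)$. Its stalk at $z$ is a graded $A$-module concentrated in one degree, so it is killed by $A^{>0}$. Taking germs at $z$ is an $A$-linear map from $\Geo$ to this stalk. It does not kill $s_\psi$. Hence $s_\psi\notin A^{>0}\Geo$, and we conclude by \eqref{eq:head}.
\end{proof}

Let $r_i$ be the multiplicity of $\chi_i^+$ in $\psi$ minus that of $\chi_i^-$.

\begin{corollary}\label{cor:ex}
Let $\psi$ be integral. Each of the following conditions implies that $L(\hat\psi)$ is $\Sp$-distinguished.
\begin{enumerate}
\item The orbit $Q_\psi$ is open. This holds if $\psi$ is a twist of a tempered parameter.
\item $\psi$ is a sum of characters of the same sign, with arbitrary multiplicities.
\item No two exponents of $\psi$ differ by $1$, and either all $r_i$ lie in $\{0,1\}$ or all lie in $\{0,-1\}$.
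\item For some $a\in\End_2^+$ and $\zeta\in\C$, the map $\End^-_{-1}\to\End^-_1$, $b\mapsto ab-\zeta ba$, is onto.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), $Z_\psi$ is open. If $h$ is constant on the summands of $\psi$, then $\End_1^-=0$ by Lemma \ref{lem:wt}, so $Q_\psi$ is open. In case (2), $p$ is $0$ or $n$ and $Z_p=Z_\psi$.

In case (3), $\End^+_2=\End^+_1$ on all of $\Fl$. Bigrade $W$ by the filtrations $W_\bullet$ and $\theta W_\bullet$. Then $\End_0^+/\End_1^+$ is the $\theta$-fixed part of the span of the matrix units that keep one degree and do not raise the other. This span has dimension $\sum w_i^2$, and $\theta$ has trace $\sum r_i^2$ on it. By \eqref{eq:d},
\[
d(\psi)=\dim K_p-\tfrac12\sum_i(w_i^2+r_i^2).
\]
Since $\sum r_i=2p-n$, the hypothesis makes $d(\psi)$ maximal on $Z_p$.

In case (4), the trace form shows that $\dim\End_k^+-\dim\End_{1-k}^-$ is constant on $\Fl$ for each $k$. So $d(\psi)=\dim\End_{-1}^--\dim\End_1^-+C$, where $C$ depends only on $w$ and $p$. The dimension of the kernel of $b\mapsto ab-\zeta ba$ is upper semicontinuous on $Z_p$. It is at least $d(\psi')-C$ on each stratum $Z_{\psi'}$, and equals $d(\psi)-C$ at the given point. Hence $Z_\psi$ is not in the closure of a stratum of larger dimension.

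In all four cases Theorem \ref{B} applies.
\end{proof}

\subsection{Standard modules}\label{ss:std}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $M=\lambda(\phi)$ is $\Sp$-distinguished. By \S\ref{ss:red} and Proposition \ref{prop:free} we may assume that it lies in the block. By Theorem \ref{C}(1) and Proposition \ref{prop:filt}, $M^\flat\otimes_A\Pi_\psi\ne0$ for some $\psi$. The module $\Pi_\psi$ is generated by $e_{\hat\psi}\Pi_\psi$, so $L(\hat\psi)$ is a constituent of $M$ and $O_\phi\subseteq\overline{O_{\hat\psi}}$. The module $M^\flat$ is generated by $M^\flat e_\phi$, so $e_\phi\Pi_\psi\ne0$ and $O_{\hat\psi}\subseteq\overline{O_\phi}$ by Lemma \ref{lem:unit}. Hence $\phi=\hat\psi$.

Conversely, let $\psi$ be any parameter. Write $\psi=\psi_1\oplus\dots\oplus\psi_k$, where $h$ has the constant value $h_i$ on the summands of $\psi_i$ and $h_1>\dots>h_k$. A product $L(\delta)\times L(\delta')$ with $|h(\delta)-h(\delta')|<1$ is irreducible \cite{SV}, so its factors may be exchanged. Therefore
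\[
\lambda(\hat\psi)\simeq\lambda(\hat\psi_1)\times\dots\times\lambda(\hat\psi_k),
\]
which has $L(\hat\psi_1)\times\dots\times L(\hat\psi_k)$ as a quotient. This quotient is $\Sp$-distinguished by Corollary \ref{cor:ex}(1) and Lemma \ref{lem:her}(1).
\end{proof}

\subsection{The general criterion}\label{ss:crit}

\begin{proof}[Proof of Theorem \ref{C}(2)]
By Proposition \ref{prop:filt}, the class $s_\psi$ spans $e_{\hat\psi}(\Geo/A^{>0}\Geo)$. On the part of $e_{\hat\psi}\Geo$ of degree $-d(\psi)$, restriction to $Z_\psi$ is a linear form $\operatorname{res}$ with $\operatorname{res}(s_\psi)=1$.

A class in the kernel of $\operatorname{res}$ comes from the cohomology with supports in the union of the strata $Z_{\psi'}$ with $O_{\hat\psi'}\subseteq\overline{O_{\hat\psi}}\setminus O_{\hat\psi}$. That submodule is generated by the corresponding $s_{\psi'}$, so its $e_{\hat\psi}$-part lies in $A^{>0}\Geo$. By \eqref{eq:head}, $L(\hat\psi)$ is therefore distinguished if and only if $\operatorname{res}$ vanishes on $A^{>0}\Geo$.

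The relevant part of $A^{>0}\Geo$ is spanned by the classes $\alpha(s_{\psi'})$ with $\alpha$ of degree $d(\psi')-d(\psi)>0$. Such a class is supported over $\overline{Q_{\psi'}}$. So only those with $Q_\psi\subseteq\overline{Q_{\psi'}}$ matter.
\end{proof}

\begin{example}
{\rm Let $n=2$. The only strata that do not give components are those of $\psi=\chi_c^\pm\oplus\chi_{c'}^\mp$ with $c\ne c'$. They are the two closed orbits in $Z_1=\mathbb P^1$. For these, $L(\hat\psi)$ is not distinguished, by the case $\eps_i\ne\eps_j$ in the proof of Theorem \ref{thm:cmp}. So the converse of Theorem \ref{B} holds for $\GL_4(\R)$.

In particular $L(\hat\psi)$ is not distinguished for $\psi=1\oplus\nu$. For $\psi=1\oplus\nu\oplus\nu^2$ the signs are $+,-,+$, and a non-zero $a$ from the third line to the first satisfies Corollary \ref{cor:ex}(4) with $\zeta=1$. So $L(\hat\psi)$ is distinguished. Up to a twist it is induced from the trivial representation of $\GL_4(\R)\times\GL_2(\R)$.}
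\end{example}

\end{document}
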